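\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bsq}{\hfill$\blacksquare$}

\begin{document}
\begin{center}
{\Large\bf One Row Is Enough: A Short Proof of the\\[.2em]
Boustrophedon Transform Theorem}\\[1.5\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

Newton's forward difference formula, applied to a single row of the
boustrophedon triangle, proves in a few lines the theorem of Millar, Sloane
and Young that the boustrophedon transform multiplies exponential generating
functions by $\sec x+\tan x$.

\section{Introduction}

Call a permutation $w_0w_1w_2\cdots$ \emph{down-up} if $w_0>w_1<w_2>\cdots$.
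Write $E_n$ for the number of down-up permutations of $n$ letters, with
$E_0=1$, and $E_{n,k}$ for the number of down-up permutations of
$\{0,1,\ldots,n\}$ with $w_0=k$. Entringer \cite{Ent66} found that
\begin{equation}\label{ent}
E_{0,0}=1,\qquad E_{n,0}=0,\qquad
E_{n,k+1}-E_{n,k}=E_{n-1,n-1-k}\qquad(n>k\ge0).
\end{equation}
Indeed, deleting $w_0$ and renaming the other letters $n-1,\ldots,1,0$, from
smallest to largest, shows that $E_{n,k}=\sum_{0\le j<k}E_{n-1,n-1-j}$ for
$n\ge1$, where $j$ is the value of $w_1$. This gives \eqref{ent}, and for
$k=n$ it gives $E_{n,n}=E_n$.

The triangle of the numbers $E_{n,k}$ goes back to Seidel \cite{Sei77}. In
answer to a question of Guy, Millar, Sloane and Young \cite{MSY96} determined
what happens when its rows begin with arbitrary numbers in place of
$1,0,0,\ldots$. Their result is Theorem~\ref{th1} below. They count paths in
a directed graph, encode each path by a subset and a down-up permutation, and
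then quote Andr\'e's formula \cite{And79} for the exponential generating
function (e.g.f.)
\begin{equation}\label{andre}
\sE(x)=\sum_{n\ge0}E_n\frac{x^n}{n!}=\sec x+\tan x .
\end{equation}
The bijection is only sketched in \cite{MSY96}; the arXiv version records a
correction by Callan, and Berry, Broom, Dixon and Flaherty \cite{BBDF13} treat
it at greater length. Ehrenborg and Mahajan \cite{EM98} have generalized the
transform, and Eberl \cite{Ebe24} has given a machine-checked proof of the
theorem.

There are also two established algebraic methods for such triangles. One
finds a two-variable e.g.f.\ for the whole array
\cite[Exercise~6.75]{GKP94}, \cite{SSV03}. The other, the shortest earlier
route known to us, reverses alternate rows and multiplies row $n$ by
$(-1)^{n(n-1)/2}$. This produces a difference table, whose two sides have
e.g.f.'s in the ratio $e^x$ \cite{Sei77}, \cite{Dum81}, \cite{Dum95},
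\cite{SSV03}. Each side, however, now alternates between known and unknown
terms. One must split the series into even and odd parts, solve a pair of
equations, and remove the signs by passing from hyperbolic to circular
functions.

This note shows that those steps can all be dropped. Newton's formula for one
row of the unaltered triangle is already the coefficient of $x^n/n!$ in
\[
\sB(x)=\sA(x)\cos x+\sB(x)\sin x,
\]
where $\sA$ and $\sB$ are the e.g.f.'s of the input and the output. No paths
or two-variable series are needed, and \eqref{andre} is obtained along the way.

The ingredients are classical, and only the shortcut is offered as new.
Newton's formula is also what underlies Seidel's ratio $e^x$. For the input
$1,0,0,\ldots$, the expansion of a row that it gives is a formula of
Entringer \cite{Ent66} (see Example~\ref{ex2}). Second differences along rows
were used for related triangles by Poupard and by Foata and Han (see
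\cite{FH13}), and a continuous analogue of \eqref{ent}, namely
$f_n'(t)=f_{n-1}(1-t)$, appears in \cite[\S3]{Sta09}.

\section{The boustrophedon transform}

Let $\ba=(a_0,a_1,\ldots)$ be a sequence of integers, and fill in a triangle
by the rule
\begin{equation}\label{rule}
T_{n,0}=a_n\quad(n\ge0),\qquad
T_{n,k+1}-T_{n,k}=T_{n-1,n-1-k}\quad(n>k\ge0).
\end{equation}
The numbers $b_n=T_{n,n}$ form the \emph{boustrophedon transform} $\bb$ of
$\ba$. Thus the row $T_n=(T_{n,0},\ldots,T_{n,n})$ runs from $a_n$ to $b_n$.
The e.g.f.'s $\sA(x)=\sum a_nx^n/n!$ and $\sB(x)=\sum b_nx^n/n!$ are formal
power series.

For a list $u=(u_0,\ldots,u_n)$, let $u^*$ be its reversal and
$\Delta u=(u_1-u_0,\ldots,u_n-u_{n-1})$ its list of differences. Since
$u_{k+1}=u_k+(\Delta u)_k$, the binomial expansion of $(1+\Delta)^k$ gives
Newton's formula
\begin{equation}\label{newton}
u_k=\sum_{j=0}^k\binom kj(\Delta^ju)_0\qquad(0\le k\le n).
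\end{equation}

\begin{theorem}[Millar, Sloane and Young]\label{th1}
For every sequence $\ba$ and every $n\ge0$,
\begin{align}
b_n&=\sum_{k=0}^n\binom nk a_kE_{n-k},\label{fwd}\\
a_n&=\sum_{k=0}^n(-1)^{n-k}\binom nk b_kE_{n-k}.\label{inv}
\end{align}
Moreover,
\begin{equation}\label{egf}
\sB(x)=(\sec x+\tan x)\,\sA(x).
\end{equation}
\end{theorem}

\paragraph{Proof.}
Rule \eqref{rule} says that $\Delta T_n=T_{n-1}^*$. Reversing a list reverses
and negates its differences, so $\Delta(T_n^*)=-T_{n-1}$. The lists
$T_n,\Delta T_n,\ldots,\Delta^nT_n$ are therefore
\[
T_n,\quad T_{n-1}^*,\quad -T_{n-2},\quad -T_{n-3}^*,\quad T_{n-4},\quad\ldots,
\]
and their first entries are $a_n,\ b_{n-1},\ -a_{n-2},\ -b_{n-3},\
a_{n-4},\ \ldots$, down to subscript $0$. By \eqref{newton}, the last entry of
$T_n$ is
\begin{equation}\label{key}
b_n=a_n+\binom n1b_{n-1}-\binom n2a_{n-2}-\binom n3b_{n-3}
+\binom n4a_{n-4}+\cdots .
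\end{equation}
In terms of e.g.f.'s this reads $\sB=\sA\cos x+\sB\sin x$. Hence
\[
\sB=\frac{\cos x}{1-\sin x}\,\sA=(\sec x+\tan x)\,\sA,
\]
which is \eqref{egf}.

By \eqref{ent}, the input $1,0,0,\ldots$ has output $E_0,E_1,E_2,\ldots$, so
the case $\sA=1$ gives $\sE(x)=\sec x+\tan x$. In particular
$\sE(x)\sE(-x)=\sec^2x-\tan^2x=1$. Comparing coefficients in
$\sB(x)=\sE(x)\sA(x)$ and $\sA(x)=\sE(-x)\sB(x)$ gives \eqref{fwd} and
\eqref{inv}. \bsq

\paragraph{Remark.}
Equations \eqref{fwd} and \eqref{inv} are identities between linear forms in
$a_0,\ldots,a_n$ with integer coefficients. They therefore hold for sequences
in any ring, or any abelian group. So does \eqref{egf}, when read as a
statement about the coefficients of $x^n/n!$.

\section{Examples}

Theorem~\ref{th1} is now proved. This section illustrates the argument and
applies it to two other statements in \cite{MSY96}.

\begin{exam}\label{ex1}\upshape
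For the input $1,1,1,\ldots$, the rows $T_0,\ldots,T_5$ are shown on the left,
and $T_5$ with its successive differences on the right:
\[
\begin{array}{rrrrrr}
1\\
1&2\\
1&3&4\\
1&5&8&9\\
1&10&18&23&24\\
1&25&48&66&76&77
\end{array}
\qquad\qquad
\begin{array}{rrrrrr}
\mathbf{1}&25&48&66&76&77\\
\mathbf{24}&23&18&10&1\\
\mathbf{-1}&-5&-8&-9\\
\mathbf{-4}&-3&-1\\
\mathbf{1}&2\\
\mathbf{1}
\end{array}
\]
Here \eqref{key} is $77=1+5\cdot24-10\cdot1-10\cdot4+5\cdot1+1$.
\end{exam}

\begin{exam}\label{ex2}\upshape
Using \eqref{newton} with any $k\le n$ gives every entry of the triangle:
\[
T_{n,k}=\sum_{0\le 2r\le k}(-1)^r\binom k{2r}a_{n-2r}
+\sum_{0\le 2r<k}(-1)^r\binom k{2r+1}b_{n-2r-1}.
\]
For the input $1,0,0,\ldots$ and $k<n$ the first sum vanishes. What remains is
Entringer's formula for $E_{n,k}$, quoted as Proposition~3 of \cite{MSY96}.
\end{exam}

\begin{exam}\label{ex3}\upshape
{\bf Two oxen.}
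The double-ox transform of \cite{MSY96} uses two triangles, each obeying the
difference rule in \eqref{rule}. At level $n$, one of them has a row $U_n$
running from the input $a_n$ to an intermediate value $m_n$. The other has a
row $V_n$ running from $m_n$ to the output $b_n$. The triangles exchange roles
at each level, so that
\[
\Delta U_n=V_{n-1}^*,\qquad \Delta V_n=U_{n-1}^*\qquad(n\ge1).
\]
\end{exam}

The next result is stated without proof as Theorem~2 of \cite{MSY96}.

\begin{theorem}\label{th2}
For the double-ox transform, with $\sM(x)=\sum m_nx^n/n!$,
\[
\sM(x)=\frac{\sA(x)}{\cos x-\sin x},\qquad
\sB(x)=\frac{\cos x+\sin x}{\cos x-\sin x}\,\sA(x).
\]
\end{theorem}

\paragraph{Proof.}
As before, $\Delta^2U_n=-U_{n-2}$ and $\Delta^2V_n=-V_{n-2}$. The lists
$\Delta^jU_n$ thus have first entries $a_n,b_{n-1},-a_{n-2},-b_{n-3},\ldots$,
and the lists $\Delta^jV_n$ have first entries
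$m_n,m_{n-1},-m_{n-2},-m_{n-3},\ldots$. Newton's formula gives
\[
\sM=\sA\cos x+\sB\sin x,\qquad \sB=(\cos x+\sin x)\,\sM .
\]
Substituting the second equation into the first and dividing by $\cos x$
leaves $(\cos x-\sin x)\,\sM=\sA$. Both formulas follow. \bsq

\end{document}
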